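\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dep}{dp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\title{The von Neumann algebra of the function $r^{|w|}$\\ on a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We decompose the representation generated by the positive definite function
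$r^{|w|}$ on an irreducible Coxeter group of finite rank. It is the regular
representation as long as $r^2$ does not exceed the radius of convergence of
the growth series. Beyond this value, exactly one irreducible summand is added.
The same holds for irreducible right-angled Artin groups and for surface groups.
\end{abstract}

\section{Introduction}

In 1979, Haagerup \cite{H} proved that $w\mapsto r^{|w|}$ is positive definite
on the free group $\mathbb F_k$ for $0<r<1$, where $|w|$ is the word length.
These functions join the regular representation to the trivial one, and they
are a basic tool for approximation properties of operator algebras. The
representations that they generate were studied by Pytlik and Szwarc
\cite{PS,Sz}. One finds the regular representation for small $r$, and one
irreducible summand is added when $r$ passes $(2k-1)^{-1/2}$. There are related
series for free products \cite{Wy}. All of this rests on computations in a tree.

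Bo\.zejko, Januszkiewicz and Spatzier \cite{BJS} showed that $r^{|w|}$ is
positive definite on every Coxeter group $W$. The corresponding GNS
representations $\pi_r$ were later extended to uniformly bounded families
\cite{J,F1}, and the problem of finding their type was taken up by Bo\.zejko
and Hirai \cite{BHi}. Let $\rho\in(0,\infty]$ be the radius of convergence of
the growth series $\sum_w z^{|w|}$. General principles give two pieces of
information. If $r^2<\rho$, the function is square summable, so $\pi_r$ is
contained in the regular representation $\lambda$. If $r^2>\rho$, the property
of rapid decay shows that $\pi_r$ is not even weakly contained in $\lambda$ (see
\cite{SW}). To our knowledge, the structure of $\pi_r$ for $r^2\ge\rho$ was known
only in cases that reduce to trees. For hyperbolic groups, complementary series
have been studied on the Gromov boundary \cite{BP,Bo}, but a general Coxeter
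group is not hyperbolic.

We solve the problem for all Coxeter groups of finite rank. If $W$ is
irreducible, we prove that
$$\pi_r\simeq\left\{\begin{array}{cl}
\lambda & \textrm{ if } r^2\le\rho\\[2pt]
\lambda\oplus\sigma_r & \textrm{ if } r^2>\rho
\end{array}\right.
\qquad\textrm{and}\qquad
\pi_r(W)''\simeq\left\{\begin{array}{cl}
L(W) & \textrm{ if } r^2\le\rho\\[2pt]
L(W)\oplus\B(\ell_2) & \textrm{ if } r^2>\rho,
\end{array}\right.$$
where $\sigma_r$ is irreducible and $L(W)$ is the group von Neumann algebra. The
reducible case follows by taking tensor products. The representations
$\sigma_r$ are pairwise inequivalent, they stay irreducible on subgroups of
finite index, and $\sigma_r$ has a coefficient comparable to $r^{|w|}$. So every
irreducible Coxeter group of exponential growth has a complementary series.

The proof has three parts. First, the matrix $(r^{|x^{-1}y|})$ has an inverse of
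finite range, which splits off a copy of $\lambda$. Inversion formulas of this
kind are well known, see \cite{V,BSp,BSz,OS}. Second, when $r^2>\rho$, a suitable
sum of group elements has a simple eigenvalue, which yields an irreducible
summand. The techniques of isolating the tracial summand with a finitely
supported vector, and of obtaining $\B(\ell_2)$ from a one dimensional
eigenspace, are used by Ricard \cite{R} for $t$-gaussian algebras. The third and
main part is to show that nothing else remains. The difficulty is that the walls
of $W$ may themselves have exponential growth, with critical values of their
own. We deal with it by an induction over intersections of walls, which also
settles the case $r^2=\rho$.

Section 2 collects facts about walls and about the Hilbert space of $\pi_r$. The
decomposition is established in Section 3. Section 4 gives further properties
of $\sigma_r$ and extends the result to other groups.

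\section{Basics}

Throughout, $(W,S)$ is a Coxeter system with $S$ finite, and $0<r<1$. We put
$d(x,y)=|x^{-1}y|$. Scalar products are linear in the first variable, and $C$
denotes a constant which may change from line to line.

Let $V$ be the standard reflection representation, with basis
$\Delta=\{\alpha_s\}_{s\in S}$, root system $\Phi$ and invariant form $(.,.)$,
normalized by $(\alpha_s,\alpha_s)=1$. For $L\subset S$ we use the usual
notations $W_L$, $\Delta_L$, $\Phi_L$. A root $\alpha$ defines a reflection
$s_\alpha$ and a \emph{half-space} $h_\alpha=\{x\in W\,;\,x^{-1}\alpha>0\}$. The
partition $\{h_\alpha,h_{-\alpha}\}$ of $W$ is the \emph{wall} of $\alpha$. A wall
\emph{cuts} a set if it separates two of its points. Two walls \emph{cross} if
one of them cuts both sides of the other; this relation is symmetric. We need
the following standard facts (see \cite{BB,BH1}, and \cite{HLR} for the third).

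\begin{itemize}
\item[(C1)] For roots $\alpha\ne\pm\beta$, the walls cross if and only if
$|(\alpha,\beta)|<1$, if and only if $s_\alpha s_\beta$ has finite order. The
half-spaces $h_\alpha$ and $h_\beta$ are nested if and only if
$(\alpha,\beta)\ge1$. On pairs of roots, the form takes finitely many values in
$(-1,1)$.
\item[(C2)] The number of walls separating $x$ from $y$ is $d(x,y)$. If the wall
of $\alpha$ is one of them, then $d(x,s_\alpha y)<d(x,y)$. For $L\subset S$, each
$y\in W$ has a \emph{gate} $p\in W_L$, such that $d(y,w)=d(y,p)+d(p,w)$ for
$w\in W_L$. The gate map is $W_L$-equivariant and $1$-Lipschitz, and no wall of
$\Phi_L$ separates $y$ from $p$.
\item[(C3)] Only finitely many positive roots have height (sum of the
coordinates) below a given bound.
\item[(C4)] If $W$ is irreducible, the orbit of any root spans $V$. If moreover
$W$ is not affine, the radical of the form contains no non zero vector with
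nonnegative coordinates.
\end{itemize}

As in \cite{DrJ}, we colour the walls by their orbits under a torsion free
normal subgroup $W_0$ of finite index. There are finitely many colours, say
$k_0$. \emph{Two walls of the same colour do not cross}, because
$s_\alpha s_{g\alpha}=s_\alpha gs_\alpha g^{-1}\in W_0$ for $g\in W_0$.

Coxeter groups have the property of rapid decay \cite{F2,CR}: there is an
increasing polynomial $Q$ such that
\begin{equation}\label{rd}
\|\lambda(a)\|\le Q(m)\|a\|_2\qquad
\textrm{if $a$ is supported on words of length at most $m$}.
\end{equation}

The Hilbert space $H$ of $\pi=\pi_r$ is spanned by vectors $\xi_x$, $x\in W$,
with
$$\la\xi_x,\xi_y\ra=r^{d(x,y)},\qquad \pi(g)\xi_x=\xi_{gx}.$$
For $X\subset W$, let $H(X)$ be the closed span of the $\xi_x$, $x\in X$. The
\emph{tail space} of $X$ is
$$K(X)=\bigcap_{F \textrm{ finite}}H(X\setminus F),$$
and we put $K=K(W)$. This is an invariant subspace of $H$.

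Let $(x|y)=\frac12(|x|+|y|-d(x,y))$ be the number of walls separating $e$ from
both $x$ and $y$. For a finite set of walls $\F$, let $[\F]$ be the set of points
separated from $e$ by all of them. If $\mu$ is a finitely supported complex
measure on $W$ and $0<t<1$, the binomial formula gives
\begin{equation}\label{norm}
\|\mu\|_t^2:=\sum_{x,y}\mu(x)\overline{\mu(y)}\,t^{-2(x|y)}
=\sum_{\F}(t^{-2}-1)^{|\F|}\,\big|\mu[\F]\big|^2 .
\end{equation}
The vector $\hat\mu=\sum_x\mu(x)r^{-|x|}\xi_x$ has norm $\|\mu\|_r$.

Given a wall and a point $o$, consider the side of the wall which misses $o$.
The \emph{depth} $\dep_o$ of the wall is the number of half-spaces which miss $o$
and strictly contain this side. When $o$ is not specified, it is $e$.

\begin{prop}\label{basic}
\begin{itemize}
\item[(i)] The vectors $\xi_x$ are linearly independent.
\item[(ii)] Let $Y_1,\dots,Y_N$ be pairwise disjoint half-spaces which do not
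cover $W$. Then $\Pi_i\xi_x=1_{Y_i}(x)\xi_x$ defines bounded operators, and
$\sum_i\|\Pi_iv\|^2\le(1-r^2)^{-1}\|v\|^2$.
\item[(iii)] Let $t<r$. If $\mu[\F]=0$ whenever all walls of $\F$ have depth less
than $L$, then $\|\mu\|_r\le(t/r)^L\|\mu\|_t$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take $x$ of maximal length in the support of $\mu$, and for $\F$ the walls
separating $x$ from $e$. Then $\mu[\F]=\mu(x)$, so $\|\mu\|_r\ne0$.

(ii) After a translation, no $Y_i$ contains $e$. By \eqref{norm},
$(1-r^2)\|1_{Y_i}\mu\|_r^2$ is the sum of those terms of $\|\mu\|_r^2$ for which
$\F$ contains the wall of $Y_i$. If $\F$ contains two of these walls, $[\F]$ is
empty.

(iii) Identify a wall with its side missing $e$, and group the sets $\F$
according to the set $\mathcal M$ of their minimal members. Then
$[\F]=[\mathcal M]$. Moreover $\F\setminus\mathcal M$ is an arbitrary subset of
the set $\mathcal M^+$ of half-spaces which miss $e$ and strictly contain a
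member of $\mathcal M$. Hence
$$\|\mu\|_t^2=\sum_{\mathcal M}(t^{-2}-1)^{|\mathcal M|}\,
t^{-2|\mathcal M^+|}\,\big|\mu[\mathcal M]\big|^2,$$
and similarly for $r$. In all non zero terms, $|\mathcal M^+|\ge L$.
\end{proof}

\section{The representation $\pi_r$}

\subsection{Dual vectors}

A set of roots $B$ is \emph{admissible} if $B=w\Delta_I$ for some $w\in W$ and
some $I\subset S$ with $W_I$ finite. We put
$$X_B=\{x\in W\,;\,x^{-1}B\subset\Delta\},\qquad
G_B=\{\gamma\in W\,;\,\gamma\beta=\beta\textrm{ for all }\beta\in B\}.$$
Thus $x\in X_B$ if and only if $x\in h_\beta$ and $d(x,s_\beta x)=1$ for all
$\beta\in B$. These sets, and the edges defined in the next subsection, come
from the study of normalizers of parabolic subgroups \cite{De,BH2}.

We have $X_\emptyset=G_\emptyset=W$ and $X_{wB}=wX_B$, so a translation reduces
to the case $e\in X_B$, that is $B=\Delta_I$. Two points of $X_B$ are in the same
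$G_B$-orbit exactly when their inverses agree on $B$. So $G_B$ acts freely on
$X_B$ with at most $|S|!$ orbits. We denote by $\rho_B\ge\rho$ the radius of
convergence of $\sum_{x\in X_B}z^{|x|}$. It is also that of
$\sum_{\gamma\in G_B}z^{|\gamma|}$.

\begin{lemma}\label{local}
Let $B=\Delta_I$ be admissible, let $y\in X_B$, and put
$D(y)=\{s\,;\,y^{-1}\alpha_s<0\}\subset S\setminus I$.
\begin{itemize}
\item[(i)] For $s\notin I$ and $\alpha\in\Phi^+_{I\cup\{s\}}\setminus\Phi_I$, the
roots $y^{-1}\alpha$ and $y^{-1}\alpha_s$ have the same sign.
\item[(ii)] The group $W_{I\cup D(y)}$ is finite.
\item[(iii)] For $L\supset I$, the gate of $y$ in $W_L$ belongs to $X_B$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y^{-1}\Delta_I=\Delta_{I'}$. For $\alpha\notin\Phi_I$, the root
$y^{-1}\alpha$ is not in the span of $\Delta_{I'}$, so its sign can be read modulo
this span. This gives (i). It also shows that $y^{-1}$ makes all of
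$\Phi^+_{I\cup D(y)}\setminus\Phi_I$ negative. So this set is finite, whence (ii).
Finally, (iii) follows from (C2) and the second description of $X_B$.
\end{proof}

\begin{prop}\label{dual}
For each $x\in X_B$ there is a unique $\eta_x\in H(X_B)$ with
$\la\xi_y,\eta_x\ra=\delta_{x,y}$ for all $y\in X_B$. It is a finite sum
$\eta_x=\sum_{y\in X_B} c_B(x,y)\xi_y$, where $c_B$ is real, symmetric and
$G_B$-invariant. The map
$$R_B:\ell_2(X_B)\to H(X_B),\qquad R_Bg=\sum_x g(x)\eta_x,$$
is bounded and injective, with dense range in $H(X_B)\ominus K(X_B)$. In
particular, the representation of $G_B$ on this space is equivalent to
$\ell_2(X_B)$.
\end{prop}

\begin{proof}
Uniqueness is clear. For existence, assume that $x=e$ and $B=\Delta_I$. Let
$J\subset S\setminus I$ with $W_{I\cup J}$ finite. By linear independence, there
is a real combination $\eta^J$ of the $\xi_w$, $w\in X_B\cap W_{I\cup J}$, such
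that
$$\la\xi_y,\eta^J\ra=r^{|y|}\,1_{J\subset D(y)}$$
for $y\in X_B\cap W_{I\cup J}$. This then holds for all $y\in X_B$, since both
sides are multiplied by $r^{d(y,p)}$ when one passes from the gate $p\in X_B$ to
$y$. Put $\eta_e=\sum_J(-1)^{|J|}\eta^J$. By Lemma \ref{local}, every
$J\subset D(y)$ occurs in the sum, so
$$\la\xi_y,\eta_e\ra=r^{|y|}\sum_{J\subset D(y)}(-1)^{|J|}=\delta_{e,y}.$$

We have $c_B(x,y)=\la\eta_x,\eta_y\ra$, which is invariant by uniqueness. As there
are finitely many orbits, $c_B$ is a bounded matrix of finite range, and $R_B$ is
bounded. It is injective because $\la R_Bg,\xi_x\ra=g(x)$. For a finite
$F\subset X_B$, the space $H(X_B)\ominus H(X_B\setminus F)$ is spanned by the
$\eta_x$, $x\in F$. This identifies the closure of the range. The last assertion
follows from the polar decomposition of $R_B$.
\end{proof}

Taking $B=\emptyset$, we get the first summand.

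\begin{cor}\label{regular}
The restriction of $\pi_r$ to $K^\perp$ is equivalent to $\lambda$.
\end{cor}

We record two consequences of rapid decay.

\begin{lemma}\label{growth}
\begin{itemize}
\item[(i)] If $v\perp K(X_B)$, then
$\sum_{x\in X_B,\,|x|\le m}|\la v,\xi_x\ra|^2\le|S|!\,Q(2m)^2\|v\|^2$.
\item[(ii)] Let $0<t<1$ and $0<\theta<\min(t^2,\rho_B)$. There is $C$ such that
$\|a\|_t^2\le C\theta^{-m}\sum_x|a(x)|^2$ for all $m$ and all $a$ supported on
$\{x\in X_B\,;\,|x|=m\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $x_0\in X_B$ with $|x_0|\le m$, and let $u$ be the component of
$\xi_{x_0}$ in $H(X_B)\ominus K(X_B)$. The points of length at most $m$ in its
orbit are of the form $\gamma x_0$ with $|\gamma|\le2m$, and
$\la v,\xi_{\gamma x_0}\ra=\la v,\pi(\gamma)u\ra$. For $a$ supported on such
$\gamma$, Proposition \ref{dual} and \eqref{rd} give
$\|\pi(a)u\|\le Q(2m)\|a\|_2$. We conclude by duality and by summing over orbits.

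(ii) Let $b(w)=t^{|w|}$ for $w\in X_B^{-1}X_B$ with $|w|\le2m$, and $b(w)=0$
otherwise. The set $X_B^{-1}X_B$ is a finite union of translates of $X_B$, so
$\|b\|_2\le C(t^2/\theta)^m$. By \eqref{rd},
$$\|a\|_t^2=t^{-2m}\sum_{x,y}a(x)\overline{a(y)}\,b(x^{-1}y)
\le C\,Q(2m)\,\theta^{-m}\sum_x|a(x)|^2 .$$
Applying this with a slightly larger $\theta$ removes the polynomial.
\end{proof}

\subsection{Differences along edges}

From now on we assume that $e\in X_B$. A \emph{label} is a root $\beta\notin B$
such that $B'=B\cup\{\beta\}$ is admissible. Let $w_B$ denote the longest element
of the finite Coxeter group with simple roots $B$, and put $n_\beta=w_Bw_{B'}$.
It commutes with $G_{B'}$. The \emph{edges} with label $\beta$ are the pairs
$$(x,x'),\qquad x\in X_{B'},\quad x'=n_\beta x.$$
If $x^{-1}B=\Delta_I$ and $x^{-1}\beta=\alpha_s$, then $x'=xw_Iw_{I\cup\{s\}}$.
This formula shows that $x'\in X_B$, that $(x',x)$ is also an edge, and that the
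walls separating $x$ from $x'$ are those of
$x(\Phi^+_{I\cup\{s\}}\setminus\Phi_I)$. Their number $\ell_\beta$ does not depend
on $x$. By Lemma \ref{local}, they all induce the same partition of $X_B$, so
that for $y\in X_B$
\begin{equation}\label{edge}
d(y,x')=\left\{\begin{array}{ll}
d(y,x)+\ell_\beta&\textrm{ if } y\in h_\beta\\
d(y,x)-\ell_\beta&\textrm{ otherwise.}\end{array}\right.
\end{equation}
If $x\ne y$ are in $X_B$, then $y\notin h_{x\alpha_s}$ for some $s$, and
$x\alpha_s$ is a label by the same lemma. Hence $x$ and $y$ are joined by a chain
of edges whose lengths add up to $d(x,y)$. At most $|S|$ edges start at each
point, so there are finitely many $G_B$-orbits of edges.

An edge is \emph{outward} if $|x'|>|x|$, that is if its label is positive. For
$0<t<1$ and a function $g$ on $X_B$, we define a function on outward edges by
$$\partial_tg(x,x')=g(x')-t^{d(x,x')}g(x).$$
Put $D_\beta=\pi(n_\beta)-r^{\ell_\beta}$. For $v\in H$, let $v_\beta$ be the
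projection of $D_\beta^*v$ onto $H(X_{B'})$. For $x\in X_{B'}$, we have
\begin{equation}\label{vbeta}
\la v_\beta,\xi_x\ra=\la v,\xi_{x'}\ra-r^{\ell_\beta}\la v,\xi_x\ra .
\end{equation}

\begin{lemma}\label{bessel}
The sum of $\|v_\beta\|^2$ over all positive labels is at most $k_0\|v\|^2$.
\end{lemma}

\begin{proof}
By \eqref{edge}, the restriction of $D_\beta$ to $H(X_{B'})$ is
$(1-r^{2\ell_\beta})^{1/2}$ times an isometry, and its range $Z_\beta$ is
orthogonal to $H(X_B\cap h_\beta)$. It suffices to prove that
$Z_\beta\perp Z_\kappa$ for distinct positive labels of the same colour.

The complements $h_\beta^c$ and $h_\kappa^c$ both miss $e$, so they are disjoint
or nested. We may assume that $h_\beta^c$ lies on one side of the wall of
$\kappa$. An edge with label $\kappa$ lies in a finite coset $yW_L$ with
$\kappa\in y\Phi_L$. Since $s_\beta s_\kappa$ has infinite order,
$\beta\notin y\Phi_L$, and the wall of $\beta$ does not cut this coset. The wall
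of $\kappa$ does, so the coset is not contained in $h_\beta^c$. Hence it lies in
$h_\beta$, and $Z_\kappa\subset H(X_B\cap h_\beta)$.
\end{proof}

We also apply $R_B$, $\partial_t$ and Lemma \ref{bessel} to $\ell_2$-valued
functions, by tensoring with the identity. For $g\in\ell_2(X_B;\ell_2)$, put
$$\psi_g(x,y)=\sum_{\gamma\in G_B}\la g(\gamma x),g(\gamma y)\ra .$$
These are exactly the Gram kernels of the equivariant maps from $X_B$ to a
multiple of the regular representation of $G_B$. For an invariant kernel $\psi$,
consider the finite sum
\begin{equation}\label{energy}
\En_B(\psi)=\sum_{x\in G_B\backslash X_B}\ \sum_{y\in X_B}c_B(x,y)\psi(x,y),
\qquad\textrm{so that}\qquad \En_B(\psi_g)=\|R_Bg\|^2 .
\end{equation}

The next lemma is a lower bound of the type satisfied by the Harish-Chandra
function.

\begin{lemma}\label{hc}
Let $0<t<1$ and $g_k\in\ell_2(X_B;\ell_2)$. Assume that $\|\partial_tg_k\|_2\to0$
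and that $\psi_{g_k}$ converges pointwise to $\psi\ne0$. Then, for some $\eps>0$,
$$\psi(x,y)\ge\eps\,(1+d(x,y))\,t^{d(x,y)}\qquad(x,y\in X_B).$$
\end{lemma}

\begin{proof}
In an ultrapower of $\ell_2(G_B;\ell_2)$, let $u_x$ be the class of the sequence
of functions $\gamma\mapsto g_k(\gamma x)$. Then $\la u_x,u_y\ra=\psi(x,y)$. Given
an edge $(x,x')$ of length $\ell$, let $P$ be the multiplication by the indicator
of $\{\gamma\,;\,|\gamma x'|<|\gamma x|\}$. Put $M=(t^{-2\ell}-1)P$ and
$M'=(t^{-2\ell}-1)(1-P)$. The assumption on $\partial_tg_k$ gives
$$u_{x'}=t^\ell(1+M)u_x,\qquad u_x=t^\ell(1+M')u_{x'} .$$
In particular no $u_x$ vanishes. As there are finitely many orbits,
$0<m_0\le\|u_x\|^2\le m_1$ for some constants. The operators $M$, $M'$ attached to
the various edges are positive and commute.

Let $x=x_0,\dots,x_j=y$ be a chain of edges of total length $d(x,y)$, with
lengths $\ell_i$ and operators $M_i,M_i'$. Write $u_i=u_{x_i}$ and
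$F_i=t^{-d(x_0,x_i)}\la u_i,u_0\ra$. Then
$$F_i-F_{i-1}=\Big\la M_iu_{i-1},\prod_{l<i}(1+M'_l)\,u_{i-1}\Big\ra
\ge\la M_iu_{i-1},u_{i-1}\ra\ge0 .$$
On the other hand,
$\|u_i\|^2=t^{2\ell_i}\|u_{i-1}\|^2+(1+t^{2\ell_i})\la M_iu_{i-1},u_{i-1}\ra$, so
that
$$F_i-F_{i-1}\ge\tfrac12\big(\|u_i\|^2-t^2\|u_{i-1}\|^2\big).$$
Summing, $F_j\ge m_0$ and $F_j\ge\frac12((1-t^2)jm_0-m_1)$. The lengths of edges
are bounded, and the result follows.
\end{proof}

It implies a Hardy inequality.

\begin{cor}\label{hardy}
If $\rho_B<t^2<1$, there is $C$ such that $\|g\|_2\le C\|\partial_tg\|_2$ for all
$g\in\ell_2(X_B)$.
\end{cor}

\begin{proof}
Otherwise there are unit vectors $g_k$ with $\|\partial_tg_k\|_2\to0$. Along a
subsequence $\psi_{g_k}\to\psi$, and $\sum_{x\in G_B\backslash X_B}\psi(x,x)=1$.
The function $\gamma\mapsto\psi(\gamma,e)$ is a limit of coefficients of the
regular representation of $G_B$, with vectors of norm at most $1$. Sum it over
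the $N_m$ elements of length $m$ in $G_B$. Lemma \ref{hc} and \eqref{rd} give
$\eps N_mt^m\le Q(m)N_m^{1/2}$ for all $m$. Hence $t^2\le\rho_B$, a contradiction.
\end{proof}

\subsection{The inductive step}

For $v\in H$, put $f_v(x)=r^{-|x|}\la v,\xi_x\ra$, so that
$\la v,\hat a\ra=\sum_xf_v(x)\overline{a(x)}$.

\begin{prop}\label{step}
Let $K_0$ be a closed $W$-invariant subspace of $H$. Assume that
$K(X_{B'})\subset K_0$ for all admissible $B'\supsetneq B$, and that
\begin{equation}\label{subexp}
\sum_{x\in X_B}t^{2|x|}|f_v(x)|^2<\infty\qquad
\textrm{for all $v\perp K_0$ and all $0<t<r$}.
\end{equation}
Then $K(X_B)\subset K_0$.
\end{prop}

\begin{proof}
Let $P$ be the projection onto the $G_B$-invariant space
$\mathcal V=K(X_B)\ominus(K(X_B)\cap K_0)$. Put
$\psi(x,y)=\la P\xi_x,P\xi_y\ra$ for $x,y\in X_B$. We must show that $\psi=0$.

\medskip

\noindent{\it First step: $\psi$ is a pointwise limit of kernels $\psi_{g_k}$.}

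We use the argument of Cowling, Haagerup and Howe \cite{CHH}. For $x\in X_B$, let
$v$ be the projection of $\xi_x$ onto $K_0^\perp$. By \eqref{subexp}, the function
$\gamma\mapsto\la v,\pi(\gamma)v\ra=\la v,\xi_{\gamma x}\ra$ has $\ell_2$-norm at
most $e^{o(m)}$ on the elements of $G_B$ of length at most $m$. So if
$a\in\C[G_B]$ and $b=a^*a$,
$$\la\pi(b)^kv,v\ra\le e^{o(k)}\|b^k\|_2\le e^{o(k)}\|\lambda(b)\|^k .$$
Thus $v$ lies in the spectral subspace of $\pi(b)$ for $[0,\|\lambda(b)\|]$. It
follows that the representation of $G_B$ on the closed span of these vectors $v$
is weakly contained in the regular one. The projection onto $K_0^\perp$ maps
$\mathcal V$ injectively and equivariantly into this span, so the same is true of
$\mathcal V$. This gives the $g_k$.

\medskip

\noindent{\it Second step: $\|\partial_rg_k\|_2\to0$.}

Since $P\eta_x=0$, we have $\En_B(\psi)=0$. So $R_Bg_k\to0$ by \eqref{energy}. For
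a positive label $\beta$, formula \eqref{vbeta} shows that $(R_Bg_k)_\beta$ is the
image under $R_{B\cup\{\beta\}}$ of the function
$x\mapsto\partial_rg_k(x,n_\beta x)$.

Now fix any label $\beta$, and let $B'=B\cup\{\beta\}$. The stabilizer of $\beta$
in $G_B$ is $G_{B'}$. On $X_{B'}$, consider the $G_{B'}$-invariant positive
definite kernels
$$\chi_k(x,y)=\sum_{\gamma\in G_B,\ \gamma\beta>0}
\big\la g_k(\gamma x')-r^{\ell_\beta}g_k(\gamma x),\
g_k(\gamma y')-r^{\ell_\beta}g_k(\gamma y)\big\ra .$$
Grouping the terms according to $\kappa=\gamma\beta$, and using Lemma
\ref{bessel},
$$\En_{B'}(\chi_k)=\sum_{\kappa\in G_B\beta,\ \kappa>0}\|(R_Bg_k)_\kappa\|^2
\le k_0\|R_Bg_k\|^2\longrightarrow0 .$$
Without the condition $\gamma\beta>0$, the sum defining $\chi_k$ converges to the
Gram kernel of the vectors $PD_\beta\xi_x$. Hence the $\chi_k$ are bounded, and
any limit point $\chi$ is dominated by this kernel in the positive definite
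order.

The map $PD_\beta$ commutes with $G_{B'}$. It vanishes on $K(X_{B'})$, because
$D_\beta K(X_{B'})\subset K(X_B)\cap K_0$ by assumption. By Proposition
\ref{dual}, the vectors $PD_\beta\xi_x$ therefore generate a subrepresentation of
a multiple of the regular representation of $G_{B'}$. The dominated invariant
kernel $\chi$ is the Gram kernel of their images under an operator of the
commutant. So $\chi=\psi_a$ for some $a\in\ell_2(X_{B'};\ell_2)$. Then
$\|R_{B'}a\|^2=\En_{B'}(\chi)=0$, and $a=0$. Consequently $\chi_k(x,x)\to0$ for all
$x$. As there are finitely many orbits of edges, the second step is proved.

\medskip

\noindent{\it Third step: conclusion.}

Suppose that $\psi\ne0$. By Lemma \ref{hc}, $\psi$ is nonnegative, and
$\psi(x,y)\ge2r^{d(x,y)}$ when $d(x,y)$ is large. For a finitely supported
$a\ge0$ on $X_B$ and $u=\sum a(x)\xi_x$, we get
$$\|u\|^2\ge\|Pu\|^2\ge2\|u\|^2-C\|a\|_2^2 .$$
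So $\|\sum a(x)\xi_x\|^2\le C\|a\|_2^2$. This extends to complex $a$ because
$r^{d(x,y)}\ge0$. Now for any $v\in H(X_B)$, the function $g(x)=\la v,\xi_x\ra$
lies in $\ell_2(X_B)$, and $v=R_Bg$. Thus $K(X_B)=0$, which contradicts
$\psi\ne0$.
\end{proof}

\subsection{Case $r^2\le\rho$}

\begin{lemma}\label{sub}
If $r^2\le\rho_B$, the series in \eqref{subexp} converges for all $v\in H$ and
$0<t<r$.
\end{lemma}

\begin{proof}
By Lemma \ref{growth}(ii) for the norm $\|.\|_r$ and by duality,
$\sum_{x\in X_B,\,|x|=m}|f_v(x)|^2\le C\theta^{-m}$ for every $\theta<r^2$.
\end{proof}

\begin{thm}\label{thm1}
For any Coxeter system of finite rank and $r^2\le\rho$, the representation
$\pi_r$ is equivalent to $\lambda$.
\end{thm}

\begin{proof}
We have $r^2\le\rho_B$ for every $B$. By descending induction on $|B|$,
Proposition \ref{step} with $K_0=0$ gives $K(X_B)=0$ for all admissible $B$. So
$K=0$, and Corollary \ref{regular} applies.
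\end{proof}

\begin{rk}
By submultiplicativity, there are at least $\rho^{-m}$ elements of length $m$. So
for $r^2=\rho<1$, the function $r^{|w|}$ is not square summable. The theorem shows
that it still belongs to the Fourier algebra.
\end{rk}

\subsection{Case $r^2>\rho$}

Here $W$ is irreducible and $\rho<r^2$. In particular $W$ has exponential growth,
so it is neither finite nor affine.

\subsubsection{Separated half-spaces}

The first lemma belongs to the theory of the imaginary cone, see \cite{Fu}. The
second provides strongly separated walls in the sense of \cite{BC}; it is a form
of rank rigidity, compare \cite{CF,CS}. We give direct proofs.

\begin{lemma}\label{imag}
Let $\kappa\ne\kappa'$ be roots with $(\kappa,\kappa')\ge1$. Then
$\kappa-\kappa'$ is not in the radical. Moreover, for one of the vectors
$\omega=\pm(\kappa-\kappa')$, there is $z\in W$ such that $(\omega,z\alpha_s)\le0$
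for all $s\in S$.
\end{lemma}

\begin{proof}
Say $h_{\kappa'}\subsetneq h_\kappa$. Put $\alpha=\kappa$, $\beta=-\kappa'$,
$\omega=\alpha+\beta$, and let $D$ be the group generated by $s_\alpha$ and
$s_\beta$. Since $(\alpha,\beta)\le-1$, an induction on alternating words shows
that $D\omega$ consists of vectors $a\alpha+b\beta$ with $a,b\ge1$. Every orbit
$Dx$ in $W$ meets the nonempty set $h_\alpha\cap h_\beta$: by (C2), it suffices to
take a point $y\in Dx$ nearest to a given point of this set. Then
$x^{-1}\omega=a\,y^{-1}\alpha+b\,y^{-1}\beta$, where $a,b\ge1$ and both roots are
positive.

So $x^{-1}\omega$ is a non zero vector with nonnegative coordinates, and (C4)
gives the first assertion. Its height is at least that of
$y^{-1}\omega=y^{-1}\alpha+y^{-1}\beta$. By (C3), the height attains a minimum on
$W\omega$, say at $z^{-1}\omega$. Comparing with $sz^{-1}\omega$ gives
$(z^{-1}\omega,\alpha_s)\le0$.
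\end{proof}

\begin{lemma}\label{sep}
There are half-spaces $h\subsetneq h'$ such that no wall cuts both $h$ and
$W\setminus h'$.
\end{lemma}

\begin{proof}
We begin with two observations. If two roots differ by a vector of the radical,
their product is $1$, so they are equal by Lemma \ref{imag}. With (C1), this
gives:
$$(*)\qquad\textrm{only finitely many walls cross all the walls of a set of roots
spanning $V$.}$$
Next, if $Y_2\subsetneq Y_1$ are half-spaces with reflections $s_2$ and $s_1$,
then $s_2s_1Y_1\subsetneq Y_2$. So $Y_2$ contains infinitely many half-spaces. Such
pairs exist, since two walls have the same colour.

Fix a half-space $h'$ which strictly contains another one. For a half-space $Y$,
let $U(Y)$ be the span of the roots $\alpha$ with $h_\alpha\subset Y$. Choose
$Y_0\subsetneq h'$ for which $U=U(Y_0)$ has minimal dimension. Below, $Y$ and $Y'$
denote half-spaces contained in $Y_0$, so that $U(Y)=U$.

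\smallskip

{\it We have $U=V$.} The reflection in the wall of $Y$ preserves $U$ and exchanges
$Y$ with $Y^c$, so $U(Y^c)=U$. Hence the wall of a root outside $U$ crosses the
wall of every $Y$. By $(*)$, the roots outside $U$ do not span $V$. But their span
is invariant under all reflections. By (C4), there are no such roots.

\smallskip

{\it No wall crosses the walls of all $Y'\subset Y$.} Let $\mathcal N(Y)$ be the
set of roots whose wall does. It is finite by $(*)$. Given $Y'\subsetneq Y$, let
$g$ be the product of their reflections for which $gY\subset Y'$. Then
$g\mathcal N(Y)=\mathcal N(gY)\supset\mathcal N(Y)$, so $g$ permutes
$\mathcal N(Y)$. Thus any $\beta\in\mathcal N(Y)$ has a finite orbit under the
infinite dihedral group generated by the two reflections. The barycentre
$\bar\beta$ of this orbit is orthogonal to their two roots. So is
$\beta-\bar\beta$, as it lies in the plane of these roots and has a finite orbit.
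Letting $Y'$ vary, $\beta$ is orthogonal to $U(Y)=V$, which is absurd.

\smallskip

Finally, choose $Y$ so that the span of the roots $\alpha$ with
$Y\subset h_\alpha\subset h'$ has maximal dimension. This span cannot grow when $Y$
is replaced by $Y'\subset Y$, so it contains $U(Y)=V$. A wall cutting both $Y$ and
$W\setminus h'$ crosses the walls of all these roots, so by $(*)$ there are
finitely many of them. By the previous paragraph, any given one fails to cut some
$Y'\subset Y$. Shrinking $Y$ finitely many times, we obtain $h$.
\end{proof}

Let $\tau$ be the product of the two reflections for which $\tau h'\subset h$, and
put $A_i=\tau^ih'$ for $i\in\Z$. This is a decreasing chain, and no wall cuts both
$A_{i+1}$ and $A_i^c$. After a translation, $e\notin A_0$. We fix a point
$p\in A_1$. A wall separating two points of $A_1$ does not cut $A_0^c$, so
\begin{equation}\label{split}
d(y,z)-d(y',z)=d(y,z')-d(y',z')\qquad(y,y'\in A_1,\ z,z'\notin A_0).
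\end{equation}

\begin{lemma}\label{schottky}
Let $\sqrt\rho<t_0<1$ and $L\ge1$. There are an integer $n\ge1$ and a finite set
$E\subset W$, of cardinality $N$ with $Nt_0^{2n}>L$, such that
\begin{itemize}
\item[(i)] the half-spaces $gA_0$, $g\in E$, are pairwise disjoint and contained
in $A_1$;
\item[(ii)] the half-spaces $g^{-1}A_1^c$, $g\in E$, are pairwise disjoint;
\item[(iii)] $|gy|=|y|+n$ for $g\in E$ and $y\in A_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m$ be large; no constant below depends on $m$. Fixing $y'$ and $z'$ in
\eqref{split} and translating, we get
\begin{equation}\label{neck}
d(o,y)\ge d(o,g)+d(g,y)-C\qquad(o\notin gA_0,\ y\in gA_1).
\end{equation}
Fix $o$, and let $g,g'$ have lengths within a constant of $m$, with
$o\notin gA_0\cup g'A_0$. We claim that $d(g,g')\le C$ if $gA_2$ meets $g'A_2$.
Indeed, the wall of $g'A_1$ fails to cross that of $gA_j$ for $j=1$ or $j=2$.
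These two half-spaces meet and miss $o$, so they are nested. Hence, for a fixed
$q\in A_2$, either $g'q\in gA_1$ or $gq\in g'A_1$. The claim follows from
\eqref{neck}.

There are at least $\rho^{-m}$ elements $x$ of length $m$. If $s_0$ is the
reflection in the wall of $A_0$, then $e\notin gA_0$ for $g=x$ or for $g=xs_0$. By
the claim with $o=e$, a fixed proportion of these $g$ have pairwise disjoint
$gA_2$. By \eqref{neck}, $gA_2$ contains neither $e$ nor $p$. So it cannot meet
both $A_0^c$ and $A_1$, as its wall would cut both. Keeping half of the $g$, we may
assume that all $gA_2$ lie in $A_0$, or that all lie in $A_1^c$. Each of these two
half-spaces is sent onto $A_1$ by a fixed element $b$. Replacing $g$ by $bg\tau^2$,
we get (i).

Now $p\notin g^{-1}A_1^c$. The claim also holds for the chain $(A_{1-i}^c)_i$. We
apply it to the $g^{-1}$ with $o=p$, and keep a fixed proportion of the $g$ for
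which the $g^{-1}A_{-1}^c$ are pairwise disjoint. Replacing $g$ by $\tau^2g$ gives
(ii) and preserves (i).

As $g^{-1}\notin A_0$, \eqref{split} shows that $|gy|-|y|$ does not depend on
$y\in A_1$. This integer has modulus at most $m+C$. We keep those $g$ for which it
takes its most frequent value $n$. Then $N\ge\rho^{-m}/(Cm)$, so $N\ge2$ and
$Nt_0^{2n}>L$ for large $m$. The $N^k$ points $g_1\cdots g_kp$ are distinct and have
length $|p|+kn$, which forces $n\ge1$.
\end{proof}

\subsubsection{An eigenvector}

We fix $t_0$ with $\sqrt\rho<t_0<r$, and a set $E$ as above with
$Nt_0^{2n}>(1-r^2)^{-1}$. Put $T=\sum_{g\in E}\pi(g)$, and let $\nu_k$ be the
uniform probability on the points $g_1\cdots g_kp$, $g_i\in E$.

\begin{lemma}\label{eigen}
The vectors $\hat\nu_k$ converge to a non zero vector $\zeta\in K$. The only
eigenvalue of $T$ of modulus greater than $\sqrt{N/(1-r^2)}$ is $Nr^n$, and
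$\ker(T-Nr^n)=\C\zeta$.
\end{lemma}

\begin{proof}
The space $H_1=H(A_1)$ is invariant under $T$. By Lemma \ref{schottky}(iii),
$$\la Tv,\xi_e\ra=Nr^n\la v,\xi_e\ra\qquad(v\in H_1).$$
If $v\in H_1$ is orthogonal to $\xi_e$, it is orthogonal to $H(A_0^c)$ by
\eqref{split}. For $g\ne g'$ in $E$ we have $g^{-1}g'A_1\subset A_0^c$. So the
vectors $\pi(g)v$ are pairwise orthogonal, and $\|Tv\|=\sqrt N\|v\|$.

We have $\hat\nu_{k+1}=(Nr^n)^{-1}T\hat\nu_k$ and $\la\hat\nu_k,\xi_e\ra=1$. Hence
$\|\hat\nu_{k+1}-\hat\nu_k\|=(Nr^{2n})^{-k/2}\|\hat\nu_1-\hat\nu_0\|$. So the limit
$\zeta$ exists, it is not zero, and $T\zeta=Nr^n\zeta$. It lies in $K$ since the
supports of the $\nu_k$ go to infinity.

Let $\Pi_g$ be the operators of Proposition \ref{basic}(ii) for the half-spaces
$g^{-1}A_1^c$, which all miss $p$. For $v\in H$ we have
$\pi(g)v-\pi(g)\Pi_gv\in H_1$. So the distance from $Tv$ to $H_1$ is at most
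$$\sum_{g\in E}\|\Pi_gv\|\le\sqrt{N/(1-r^2)}\,\|v\| .$$
This bounds the norm of the operator induced by $T$ on $H/H_1$. An eigenvector
for an eigenvalue of larger modulus thus lies in $H_1$, and it is not orthogonal
to $\xi_e$. Therefore the eigenvalue is $Nr^n$ and the eigenspace is a line.
\end{proof}

From now on, $K_0\subset K$ is the closed span of $\pi(W)\zeta$. An operator in
$\pi(W)'$ preserves the line $\C\zeta$, so it acts as a scalar on $K_0$. This
proves:

\begin{cor}\label{irred}
The representation on $K_0$ is irreducible, and the projection onto $K_0$ is
central in $\pi(W)''$.
\end{cor}

We also need that the measures $\nu_k$ have bounded potentials.

\begin{lemma}\label{potential}
There is $C$ such that $\sum_y\nu_k(y)\,t^{-2(y|z)}\le C$ for all $k$, all $z\in W$
and all $t\in[t_0,1)$.
\end{lemma}

\begin{proof}
For $y=g_1\cdots g_kp$, let $j\le k$ be the largest index such that
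$z\in g_1\cdots g_jA_0$, with $j=0$ if there is none. For a given $j$, these $N^j$
half-spaces are pairwise disjoint, so the value $j$ has probability at most
$N^{-j}$. If $j<k$, put $w=g_1\cdots g_{j+1}$. Then $y,wp\in wA_1$ and
$e,z\notin wA_0$, so \eqref{split} gives $(y|z)=(wp|z)\le|p|+(j+1)n$. The last
bound also holds for $j=k$. The sum is thus at most $C\sum_j(Nt_0^{2n})^{-j}$.
\end{proof}

\subsubsection{The tail space is irreducible}

It remains to show that $K=K_0$. To check \eqref{subexp}, we replace each point
mass by a nearby translate of $\zeta$. The next lemma allows us to do so while
crossing deep walls only.

\begin{lemma}\label{push}
There are $\eps>0$ and $C$ with the following property. For every $x\in W$ with
$|x|\ge C$, there is $g_x\in W$ such that $d(x,g_x)\le C$, $e\notin g_xA_0$, and
every wall separating $x$ from a point of $g_xA_1$ has depth at least $\eps|x|$.
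\end{lemma}

\begin{proof}
Otherwise, for each $k$ there is a counterexample $x_k$ for $C=k$ and $\eps=1/k$.
We translate by $x_k^{-1}$, so that $x_k$ becomes $e$ and the base point becomes
$o_k=x_k^{-1}$. Passing to a subsequence, $\dep_{o_k}/|o_k|$ has a limit in
$[0,\infty]$ for every wall. Let $\Sigma$ be the set of roots for which this limit
is $0$.

\medskip

\noindent{\it First step: $\Sigma$ is orthogonal to a vector $\omega$ as in Lemma
\ref{imag}.}

Let $\beta$ be a root, and let $q,q'$ be adjacent points separated by its wall.
Consider another wall, which separates $e$ from $o_k$ and does not cross that of
$\beta$. Let $Y$ be its side containing $q$ and $q'$. If $o_k\in Y$, it separates
$e$ from $q$. If not, the wall of $\beta$ cuts $Y$, hence does not cut $Y^c$, and
$Y$ is counted in the depth $\dep_{o_k}$ of the wall of $\beta$. So for
$\beta\in\Sigma$, all but $o(|o_k|)$ of the $|o_k|$ walls separating $e$ from $o_k$
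cross the wall of $\beta$.

Let $\Sigma_0\subset\Sigma$ be a finite set with the same span. The number of
positive roots $\kappa$ with $o_k\notin h_\kappa$, and whose wall crosses all those
of $\Sigma_0$, tends to infinity. By (C1), for large $k$ two of them, $\kappa$ and
$\kappa'$, have the same colour and the same products with $\Sigma_0$. Their
half-spaces contain $e$ and miss $o_k$, so they are nested and
$(\kappa,\kappa')\ge1$. Lemma \ref{imag} provides $\omega\perp\Sigma$, outside the
radical, and $z\in W$ with $(\omega,z\alpha_s)\le0$ for all $s$.

\medskip

\noindent{\it Second step: for some $w\in W$, no wall of $\Sigma$ cuts
$\{e\}\cup wA_1$.}

Let $\Sigma'\supset\Sigma$ be the set of all roots orthogonal to $\omega$. Their
reflections generate a group $W'$ which fixes $\omega$. Write $A_0=h_\alpha$. The
orbit $W\alpha$ is symmetric and spans $V$, so $(\omega,w\alpha)>0$ for some $w$. We
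may choose $w$ in its coset $W'w$ so that $|wp|$ is minimal. By (C2), no wall of
$\Sigma'$ then separates $e$ from $wp$.

For $u\in W'$, we have $(\omega,uz\alpha_s)\le0$ for all $s$. So $w\alpha$ is not a
nonnegative combination of the $uz\alpha_s$, which means that $uz\notin wA_0$. Each
wall of $\Sigma'$ cuts $W'z$, hence it cuts $wA_0^c$, hence it does not cut $wA_1$.

\medskip

\noindent{\it Third step: conclusion.}

The half-spaces $gA_0$, $g\in wE$, are pairwise disjoint and contained in $wA_1$,
and there are at least two of them. So one of them, $gA_0$, misses $o_k$ for
infinitely many $k$, and its wall cuts $wA_1$. Let $\F$ consist of this wall and of
the walls separating $e$ from $gp$. This is a finite set, with no wall of $\Sigma$.
So there is $\delta>0$ such that $\dep_{o_k}\ge\delta|o_k|$ on $\F$ for large $k$.

A wall separating $e$ from a point of $gA_1$ either belongs to $\F$ or cuts $gA_1$.
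In the second case it does not cut $gA_0^c$, which contains $o_k$. Its side missing
$o_k$ then lies in $gA_0$, so its depth is also at least $\delta|o_k|$. Translating
back, $g_{x_k}=x_kg$ has the required properties for infinitely many $k$. This is a
contradiction.
\end{proof}

\begin{lemma}\label{super}
Let $B$ be admissible with $e\in X_B$ and $\rho_B<r^2$. If $K(X_{B'})\subset K_0$
for all admissible $B'\supsetneq B$, then \eqref{subexp} holds.
\end{lemma}

\begin{proof}
Let $v\perp K_0$ and $f=f_v$. Let $t_*$ be the supremum of the $t\in[0,r]$ for which
$\sum_{x\in X_B}t^{2|x|}|f(x)|^2$ is finite. We have to show that $t_*=r$.

\medskip

\noindent{\it First step: $t_*^2>\rho_B$.}

Choose $t\in[t_0,r)$ with $t^2>\rho_B$. Let $a$ be supported on
$\{x\in X_B\,;\,|x|=m\}$, with $m$ large. Let $\nu_{x,k}$ be the translate of $\nu_k$
by the element $g_x$ of Lemma \ref{push}, and put
$$\mu_k=a-\sum_xa(x)\nu_{x,k}.$$
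By \eqref{split}, $|g_xy|-|y|$ is constant for $y\in A_1$. So $\hat\nu_{x,k}$
converges to a multiple of $\pi(g_x)\zeta$, and
$\la v,\hat a\ra=\lim_k\la v,\hat\mu_k\ra$. No wall of depth less than $\eps m$
separates $x$ from a point in the support of $\nu_{x,k}$. Hence Proposition
\ref{basic}(iii) gives
$$\|\mu_k\|_r\le(t/r)^{\eps m}\|\mu_k\|_t .$$

A wall separating $e$ from both $gy$ and $z$ either separates $e$ from $g$, or
separates $g$ from both $gy$ and $z$. So $(gy|z)\le(g|z)+(y|g^{-1}z)$. As
$d(x,g_x)\le C$, Lemma \ref{potential} yields
$$\sum_y\nu_{x,k}(y)\,t^{-2(y|z)}\le C\,t^{-2(x|z)}\qquad(z\in W).$$
Using this in each of the two variables in \eqref{norm}, we get
$\|\mu_k\|_t\le C\big\||a|\big\|_t$. By Lemma \ref{growth}(ii) and duality, for
every $\theta<\rho_B$,
$$\sum_{x\in X_B,\,|x|=m}|f(x)|^2\le C\,(t/r)^{2\eps m}\,\theta^{-m}.$$
Since $t<r$, this proves that $t_*^2>\rho_B$.

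\medskip

\noindent{\it Second step: the differences of $f$.}

For a label $\beta$ we have $D_\beta K(X_{B'})\subset K_0$, so
$v_\beta\perp K(X_{B'})$. On an outward edge, \eqref{vbeta} reads
$\la v_\beta,\xi_x\ra=r^{|x'|}(f(x')-f(x))$. By Lemmas \ref{growth}(i) and
\ref{bessel}, the sum of the squared moduli of these numbers, over the outward
edges with $|x|\le m$, is bounded by a polynomial in $m$. Therefore
\begin{equation}\label{diff}
\sum_{(x,x')\textrm{ outward}}t^{2|x'|}\,|f(x')-f(x)|^2<\infty
\qquad\textrm{for all $0<t<r$}.
\end{equation}

\medskip

\noindent{\it Third step: $t_*=r$.}

Suppose not, and take $t_1<t_*<t_2<r$. As in Agmon's method, we use truncated
weights
$$w_L(x)=t_1^{|x|}(t_2/t_1)^{\min(|x|,L)}\le t_2^{|x|}.$$
The function $g=w_Lf$ lies in $\ell_2(X_B)$. On an outward edge of length $\ell$,
$$\partial_{t_*}g(x,x')=w_L(x')\big(f(x')-f(x)\big)
+\Big(\frac{w_L(x')}{w_L(x)}-t_*^\ell\Big)g(x),$$
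and the ratio of weights is between $t_1^\ell$ and $t_2^\ell$. By the first step,
Corollary \ref{hardy} applies at $t_*$. If $t_1$ and $t_2$ are close enough to
$t_*$, it gives, with \eqref{diff}, that $\|g\|_2\le C+\frac12\|g\|_2$ for some $C$
independent of $L$. Letting $L\to\infty$, we find that $t_2^{|x|}f$ lies in
$\ell_2(X_B)$. This contradicts the definition of $t_*$.
\end{proof}

\begin{thm}\label{thm2}
Let $(W,S)$ be irreducible of finite rank, and $\rho<r^2<1$. The representation
$\sigma_r$ of $W$ on the tail space $K$ is irreducible, and
$$\pi_r\simeq\lambda\oplus\sigma_r,\qquad \pi_r(W)''\simeq L(W)\oplus\B(\ell_2).$$
\end{thm}

\begin{proof}
We prove that $K(X_B)\subset K_0$ by descending induction on $|B|$. Since $K_0$ is
invariant, we may assume that $e\in X_B$. Condition \eqref{subexp} holds by Lemma
\ref{sub} or Lemma \ref{super}, and Proposition \ref{step} applies. For
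$B=\emptyset$ we get $K=K_0$. By Corollaries \ref{regular} and \ref{irred},
$\pi_r\simeq\lambda\oplus\sigma_r$ and $\pi_r(W)''\simeq L(W)\oplus\B(K)$. Finally
$K$ is infinite dimensional, because the coefficients of $\pi_r$ vanish at
infinity.
\end{proof}

\begin{rk}
An infinite, irreducible, non affine Coxeter group has infinite nontrivial
conjugacy classes \cite{Q}. For such a group, $\pi_r$ is therefore a factor
representation if and only if $r^2\le\rho$, and it is then of type
$\mathrm{II}_1$.
\end{rk}

\section{Generalizations}

If $W=W_1\times\dots\times W_k$ is the decomposition into irreducible components,
then $\pi_r$ is the tensor product of the corresponding representations of the
$W_i$. Also, replacing $r$ by $-r$ amounts to tensoring with the sign character.
So Theorems \ref{thm1} and \ref{thm2} describe $\pi_r$ for all Coxeter groups of
finite rank and all $r\in(-1,1)$. To pass to other groups, we need some
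properties of $\sigma_r$.

\begin{prop}\label{series}
Let $W$ be irreducible and $\sqrt\rho<r<1$.
\begin{itemize}
\item[(i)] One has $r^{|g|}\le\la\sigma_r(g)\zeta,\zeta\ra\le Cr^{|g|}$ for all
$g\in W$.
\item[(ii)] If $r<r'<1$, then $\sigma_r$ and $\sigma_{r'}$ are not equivalent.
\item[(iii)] If $W_0$ has finite index in $W$, every operator in $\pi_r(W_0)'$ acts
as a scalar on $K$. In particular, $\sigma_r$ is irreducible on $W_0$.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $\la\hat\nu_k,\xi_z\ra=r^{|z|}\sum_y\nu_k(y)r^{-2(y|z)}$. By Lemma
\ref{potential}, this lies between $\la\xi_e,\xi_z\ra$ and $C\la\xi_e,\xi_z\ra$.
Since $\hat\nu_k$ is a positive combination of the $\xi_y$, we can apply this twice
to $\la\pi(g)\hat\nu_k,\hat\nu_k\ra$, and then let $k\to\infty$.

(ii) Choose $t_0<r$ and $E$ with $Nt_0^{2n}>(1-r'^2)^{-1}$. By Lemma \ref{eigen},
$Nr^n$ is an eigenvalue of $\sum_{g\in E}\sigma_r(g)$, but not of
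$\sum_{g\in E}\sigma_{r'}(g)$.

(iii) We may assume that $W_0$ is normal, of index $j$. Taking a larger $L$ in
Lemma \ref{schottky} and then a subset of $E$, we can arrange that $E$ lies in one
coset of $W_0$. Then $T^j\in\pi(W_0)''$. The kernel of $T^j-(Nr^n)^j$ is a sum of
eigenspaces of $T$ for eigenvalues of modulus $Nr^n$, so it is $\C\zeta$. By
normality, every $\pi(g)\zeta$, $g\in W$, is thus an eigenvector of every
self-adjoint operator in $\pi(W_0)'$. By (i), no two of these vectors are
orthogonal, so the eigenvalues agree. These vectors span a dense subspace of $K$.
\end{proof}

\begin{thm}
Let $(W,S)$ be irreducible of finite rank. Let $\Gamma$ be a group of automorphisms
of its unlabelled Cayley graph, which is simply transitive on the vertices and
contains a subgroup of finite index of $W$. Put $|\gamma|=d(e,\gamma e)$. If
$r^2\le\rho$, the GNS representation of $r^{|\gamma|}$ is the regular
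representation of $\Gamma$. Otherwise it is the sum of the regular representation
and of an irreducible one, and it generates $L(\Gamma)\oplus\B(\ell_2)$.
\end{thm}

\begin{proof}
The GNS representation is the action $\xi_x\mapsto\xi_{\gamma x}$ on $H$. It
preserves $K$. By uniqueness of the dual vectors, $R_\emptyset$ is
$\Gamma$-equivariant, so $K^\perp$ carries the regular representation of $\Gamma$.
We conclude with Theorem \ref{thm1} and Proposition \ref{series}(iii).
\end{proof}

By the construction of Davis and Januszkiewicz \cite{DJ}, this applies to the
standard word length of any finitely generated right-angled Artin group whose
graph is not a join. For free groups we recover the decomposition of Pytlik and
Szwarc. It also applies to the standard presentation of the fundamental group of
a closed orientable surface of genus $g\ge2$. Its Cayley graph is the regular
tiling $\{4g,4g\}$, which is also the Cayley graph of the reflection group of a
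$4g$-gon with angles $\pi/2g$, and both groups have finite index in the symmetry
group of the tiling.

\end{document}
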